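\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ei}{\mathrm{E}_1}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ones}{\mathbf{1}}

\begin{document}

\begin{center}
{\LARGE\bf A Chain Rule for Spectral Gaps:\\[4pt] From Single Coordinates to All Functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A Markov chain can converge for particular functions long before it converges as a whole. We prove a converse. Take any reversible chain on a space with $n$ coordinates, and let $\rho_k(t)$ be the maximal lag-$t$ autocorrelation of coordinate $k$ when the earlier coordinates are frozen. The spectral gap $\gamma$ then satisfies
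\[
\int_{\gamma t}^\infty \frac{e^{-u}}{u}\,du\;\le\;\sum_{k=1}^n\log\frac1{1-\rho_k(t)}\qquad\text{for every }t>0 .
\]
No monotonicity, locality or weak dependence is assumed, and the inequality is sharp at every value of $\gamma t$. Thus the mixing times of one-dimensional marginals bound the relaxation time up to a universal constant. They also give Hoeffding bounds for all bounded functions, from any starting state, with no dependence on the smallest stationary probability. For Gibbs samplers of finite-range random fields on $\Z^d$ we deduce a dichotomy. Either the spectral gap is bounded below uniformly in volume and boundary conditions, or the worst one-site autocorrelation is at least $ct^{-d/2}$ for all $t\ge1$. The exponent $d/2$ is optimal.
\end{abstract}

\section{Introduction}

Markov chain Monte Carlo (MCMC) is usually analyzed through global quantities, such as the spectral gap, that control all functions of the state at once. Its users look at far less: they examine trace plots, autocorrelations and marginal distributions of individual parameters. Physicists likewise measure relaxation by following single spins.

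Rabinovich, Ramdas, Jordan and Wainwright~\cite{RRJW} developed a theory at this level. They defined the mixing time of a single function, showed that it governs the concentration of that function's time average, and gave examples in which it is far below the global mixing time. This leaves open the opposite question, on which the practice of monitoring coordinates depends: what does the convergence of simple functions imply about the other functions?

Taken literally, it implies very little. There are Gibbs samplers for which every function of a few coordinates converges in constant time, although the spectral gap is exponentially small (Proposition~\ref{prop:hidden}). We show that the answer changes if each coordinate is observed while the preceding ones are held fixed. These $n$ one-dimensional observations bound the spectral gap of every reversible chain through a sharp inequality, and a single lag suffices. We then apply the inequality to concentration away from equilibrium, to the possible rates of relaxation of lattice systems, and to convergence diagnostics.

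\subsection{Preliminaries}

Let $\pi$ be a probability measure on a Borel subset $\Omega$ of a product $\mathcal X_1\times\dots\times\mathcal X_n$ of Polish spaces. We consider a continuous-time chain $X(t)$ whose jump kernel $q(x,dy)$ has bounded total rate and is reversible with respect to $\pi$. Its semigroup is $e^{-tH}$, where
\[
Hf(x)=\int\big(f(x)-f(y)\big)\,q(x,dy).
\]
Norms and inner products are those of $L^2(\pi)$. The \emph{Gibbs sampler} is the chain that resamples each coordinate from its conditional law at rate one.

Write $x_{<k}=(x_1,\dots,x_{k-1})$. Let $\Pi_k$ be conditional expectation given $x_1,\dots,x_k$, so that $\Pi_0f=\E_\pi f$ and $\Pi_n=I$. Let $M_k$ be the range of $\Pi_k-\Pi_{k-1}$. It consists of the functions of $x_k$ and $x_{<k}$ that have mean zero given $x_{<k}$.

\begin{defn}[Frozen chains]
For $1\le k\le n+1$, the $k$th frozen chain has jump kernel $\ones\{y_{<k}=x_{<k}\}\,q(x,dy)$. We denote its semigroup by $e^{-tH_k}$ and set
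\[
\gamma_k=\inf\{\ip f{H_kf}:\ \Pi_{k-1}f=0,\ \|f\|=1\},\qquad \inf\emptyset=\infty .
\]
\end{defn}

The first frozen chain is the original one, and $\gamma:=\gamma_1$ is its spectral gap. For a Gibbs sampler, freezing just means skipping some updates. Removing jumps decreases the Dirichlet form, so
\begin{equation}\label{eq:order}
H=H_1\succeq H_2\succeq\dots\succeq H_{n+1}=0,\qquad H_k\Pi_{k-1}=0 .
\end{equation}

\begin{defn}[Coordinate autocorrelation and discrepancy]
Let
\[
\rho_k(t)=\sup\{\ip g{e^{-tH_k}g}:\ g\in M_k,\ \|g\|\le1\}.
\]
Let $d_k(t)$ be the supremum, over starting states $x$, of the total variation distance between the law of $X_k(t)$ under the $k$th frozen chain and the conditional law of coordinate $k$ under $\pi$ given $x_{<k}$.
\end{defn}

Both quantities concern one coordinate only. For binary coordinates, $\rho_k(t)$ is the stationary correlation of $X_k(0)$ and $X_k(t)$, maximized over the frozen values. In the language of~\cite{RRJW}, $d_k(t)$ is the largest $f$-discrepancy among $[0,1]$-valued functions $f$ of coordinate $k$.

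\subsection{Related work}

Conditioning on one coordinate at a time is a standard way to bound spectral gaps. It underlies the martingale method of Lu and Yau~\cite{LY}, spectral independence~\cite{ALO,CLV} and the spectral telescope~\cite{QW}. Decomposition theorems~\cite{MR,JSTV} use the same frozen chains as we do. The inputs to these methods are static correlations or one-step transition probabilities.

Closest to our work is the local-to-global theorem of Chen, Feng, Ju, Miao, Yin and Zhang~\cite{CFJ}. It assumes a local Poincar\'e inequality under every conditioning. By duality, this is a bound on the autocorrelations of additive functions integrated over \emph{all} lags. An observation at a finite lag cannot supply such a bound, because a very slow mode of small amplitude may dominate the integral. Theorem~\ref{thm:master} needs one lag and one ordering of the coordinates. Its proof conditions an extremal function, an idea also used in~\cite{CCL,Opp}. The new step is to play the resulting loss against the autocorrelation of the conditioned coordinate, and to find a function of the gap for which the losses add exactly.

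For monotone systems, coupling shows that one-site marginals control mixing. Holley~\cite{Hol} (see also~\cite{AH}) proved that an attractive system on $\Z^d$ which converges faster than $t^{-d}$ in the uniform norm converges exponentially. Without attractiveness, Stroock and Zegarlinski~\cite{SZ} related the convergence of all local functions, uniformly over volumes and boundary conditions, to spatial mixing. Theorem~\ref{thm:lattice} also asks for uniformity over boundary conditions, so it does not contain Holley's theorem. On the other hand, it needs no monotonicity, it involves only the stationary autocorrelation of one site in each volume, and it has the optimal exponent $d/2$. Its second ingredient is a known inverse-square finite-size criterion, due to Anshu~\cite{Ans}. Related ideas were applied to Markov chains in~\cite{MSW}.

Finally, convergence diagnostics have well-known limits. Detecting slow mixing is computationally hard~\cite{BBM}, and no finite list of monitored expectations certifies convergence for all chains with a given continuous target~\cite{Smo}. These results do not concern runs with frozen coordinates.

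\subsection{Organization of the paper}

Section~\ref{sec:main} states the master inequality, its consequences, and examples showing that they are sharp. Section~\ref{sec:stat} gives statistical applications. The proofs are in Section~\ref{sec:proofs}, apart from the finite-size criterion and the examples, which are treated in the appendices.

\section{Main results}\label{sec:main}

\subsection{Master inequality}

Let $\Ei(u)=\int_u^\infty e^{-s}\,ds/s$ be the exponential integral. It decreases from $\Ei(0)=\infty$ to $\Ei(\infty)=0$.

\begin{thm}[Chain rule]\label{thm:master}
For every $t>0$ and $1\le j\le n$,
\begin{equation}\label{eq:master}
\Ei(\gamma_jt)\le\sum_{k=j}^n\log\frac1{1-\rho_k(t)} .
\end{equation}
In particular,
\begin{equation}\label{eq:product}
\gamma\ge\frac{0.56}{t}\prod_{k=1}^n\big(1-\rho_k(t)\big).
\end{equation}
In discrete time, suppose that $q$ is a positive semidefinite transition kernel, that $t\geq1$ is an integer, and that $\rho_k(t)$ is defined with $(I-H_k)^t$ in place of $e^{-tH_k}$. Then~\eqref{eq:product} holds with $1/e$ in place of $0.56$.
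\end{thm}

So once the $n$ autocorrelations sum to at most $1/2$ at lag $t$, the relaxation time $1/\gamma$ is at most $4t$. The dimension enters the accuracy that is required, but it does not multiply the time. The ordering of the coordinates is arbitrary.

When the frozen chains are considered together, the inequality can be reversed. Put $\gamma_{\min}=\min_k\gamma_k$.

\begin{cor}\label{cor:two}
For every $t>0$,
\[
\frac{e^{-\gamma_{\min}t}}{2n(1+\gamma_{\min}t)}\;\le\;\max_k\rho_k(t)\;\le\;e^{-\gamma_{\min}t}.
\]
Consequently $\gamma_{\min}=-\lim_{t\to\infty}t^{-1}\log\max_k\rho_k(t)$.
\end{cor}

In the terminology of~\cite{RRJW}, the smallest spectral gap among the frozen chains \emph{equals} the smallest function-specific gap of a single coordinate.

Weaker decay is also useful. If $\max_k\rho_k(t)\le At^{-a}$, then $1/\gamma\le4(2An)^{1/a}$. Uniform polynomial decay of single coordinates therefore implies a polynomial relaxation time, whatever the interactions are.

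\subsection{Concentration bounds}

Spectral bounds from a fixed starting state normally involve $\log(1/\pi_{\min})$, where $\pi_{\min}$ is the smallest stationary probability. This factor is identified as a source of looseness in~\cite{RRJW}, and it is infinite on continuous spaces. We avoid it by freezing during the burn-in. The \emph{sequential burn-in} with parameter $\tau$ runs the frozen chains $1,2,\dots,n$ in turn, each for time $\tau$.

\begin{cor}\label{cor:hoeff}
Let $0<\alpha\le1/4$, and suppose that $d_k(\tau)\le\alpha/n$ for all $k$. Then $\gamma\ge1/(4\tau)$. Start from any state, perform the sequential burn-in, and then run the original chain. For all measurable $f\colon\Omega\to[0,1]$ and all $\epsilon,T>0$,
\[
\P\left[\Big|\frac1T\int_0^Tf(X(s))\,ds-\E_\pi f\Big|\ge\epsilon\right]\le\alpha+2\exp\Big(-\frac{\epsilon^2T}{4\tau}\Big).
\]
\end{cor}

The exponent has the same form as in the function-specific Hoeffding bound of~\cite{RRJW}. Here a single one-coordinate mixing time serves for every $f$ and every $\epsilon$.

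\subsection{Volume-free bounds on lattices}

For local interactions, the factor $n$ in Corollary~\ref{cor:two} can be replaced by $t^{d/2}$. Let $V\subset\Z^d$ be finite and let $r\ge1$ be an integer. Call $\pi$ a \emph{random field of range $r$} on $V$ if it has a strictly positive density with respect to a product measure, and this density is a product of factors that each depend on a set of $\ell_\infty$-diameter at most $r$. The spin spaces are arbitrary, and we assume that no spin is almost surely constant.

For $\Lambda\subset V$, let $P_\Lambda$ be conditional expectation given the spins outside $\Lambda$. The Gibbs sampler in $\Lambda$ corresponds to $H_\Lambda=\sum_{v\in\Lambda}(I-P_v)$. Let $\gamma(\Lambda)$ be the largest constant with $H_\Lambda\succeq\gamma(\Lambda)(I-P_\Lambda)$. Let $\rho(\Lambda,v,t)$ be the supremum of $\ip g{e^{-tH_\Lambda}g}$ over unit vectors $g$ in the range of $P_{\Lambda\setminus v}-P_\Lambda$. These are the spectral gap and the maximal autocorrelation of the spin at $v$, each under the worst boundary condition. Set
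\[
\gamma_*=\min_{\Lambda\ne\emptyset}\gamma(\Lambda),\qquad \rho_*(t)=\max_{\Lambda\ne\emptyset}\ \min_{v\in\Lambda}\ \rho(\Lambda,v,t).
\]
Only the \emph{fastest} site of each region enters $\rho_*$.

\begin{thm}\label{thm:lattice}
There are constants $c,C>0$, depending only on $d$ and $r$, such that every random field of range $r$ satisfies
\[
c\,t^{-d/2}e^{-C\gamma_*t}\;\le\;\rho_*(t)\;\le\;e^{-\gamma_*t}\qquad\text{for all }t\ge1 .
\]
\end{thm}

The constants do not depend on the volume, the spin spaces or the strength of the interaction. The following dichotomy is immediate.

\begin{cor}\label{cor:dich}
Consider any family of random fields with the same $d$ and $r$, and let $\bar\rho(t)$ be the supremum of $\rho_*(t)$ over the family. Exactly one of the following holds.
\begin{enumerate}
\item[(a)] The gaps $\gamma_*$ are bounded away from zero, and $\bar\rho$ decays exponentially.
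\item[(b)] $\bar\rho(t)\ge ct^{-d/2}$ for all $t\ge1$.
\end{enumerate}
Moreover, if $\bar\rho(t_0)\le(c/e)\,t_0^{-d/2}$ at one time $t_0\ge1$, then $\gamma_*\ge1/(Ct_0)$ throughout the family.
\end{cor}

For a fixed finite spin space and uniformly bounded one- and two-body potentials, case (a) also gives mixing in total variation. Applying the gap to sums of one-site functions gives spectral independence under all conditionings. By~\cite{CLV}, spectral independence, bounded degree and bounded marginals imply mixing in $O(|V|\log|V|)$ updates. So one-site decay at rate $o(t^{-d/2})$ already forces mixing in $O(|V|\log|V|)$ updates.

\subsection{Example: the Gaussian free field}\label{sec:gff}

Let $W_V$ be the transition matrix of simple random walk on $\Z^d$, restricted to $V$. The centered Gaussian law with precision matrix $I-W_V$ is a random field of range one. Appendix~\ref{app:ex} shows that the family of these fields, over all finite $V$, satisfies
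\begin{equation}\label{eq:gff}
\inf\gamma_*=0,\qquad \bar\rho(t)\le C_d\,t^{-d/2}\quad(t\ge1).
\end{equation}
Thus $\bar\rho(t)\asymp t^{-d/2}$ for this family, and the exponent in Corollary~\ref{cor:dich} is optimal in every dimension.

\subsection{Lower bounds}

The exponential integral in the master inequality is exact.

\begin{prop}\label{prop:sharp}
For every $u>0$, there are Gibbs samplers for equicorrelated Gaussian laws on $\mathbb R^n$, and times $t_n$, for which both sides of~\eqref{eq:master} with $j=1$ converge to $\Ei(u)$.
\end{prop}

Freezing cannot be dispensed with, even if many coordinates are monitored jointly.

\begin{prop}\label{prop:hidden}
Let $\ell\ge2$, let $m$ be odd, and put $n=\ell m$. There is a strictly positive law on $\{-1,1\}^n$ whose Gibbs sampler has $\gamma\le2n(2/e)^m$, although
\[
\Big|\E_x\prod_{v\in S}X_v(t)\Big|\le e^{-t/28}
\]
for every starting state $x$, every $t\geq0$ and every set $S$ with $0<|S|<\ell$.
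\end{prop}

\section{Statistical applications}\label{sec:stat}

\subsection{Confidence intervals for posterior expectations}

Let $\alpha\le1/2$, and suppose that $d_k(\tau)\le\alpha/(2n)$ for all $k$. After the sequential burn-in, Corollary~\ref{cor:hoeff} shows that
\[
\frac1T\int_0^Tf(X(s))\,ds\ \pm\ 2\sqrt{\frac{\tau\log(4/\alpha)}{T}}
\]
is a $1-\alpha$ confidence interval for $\E_\pi f$, for any given $f\colon\Omega\to[0,1]$. The analyst needs no information about the mixing of $f$ itself.

\subsection{Convergence diagnostics}

In this subsection $\Omega$ is finite and $\pi>0$. The diagnostic of Gelman and Rubin~\cite{GR} compares one-dimensional marginals across runs with different starting states. Proposition~\ref{prop:hidden} shows that such a comparison can miss exponentially slow mixing, \emph{however the starting states are chosen}.

With freezing, suitable starting states always exist. Suppose that $\gamma<1/(4t)$. Corollary~\ref{cor:hoeff} gives a $k$ with $d_k(t)>1/(4n)$. The conditional laws of $\pi$ given $x_{<k}$ are stationary for the $k$th frozen chain. Hence there are two states with the same first $k-1$ coordinates from which the laws of $X_k(t)$ in that chain differ by more than $1/(4n)$ in total variation. Such a pair may be hard to find. For binary coordinates, a proposed pair can be checked with $O(n^2)$ runs.

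There is also a certificate that uses only typical frozen values and can be estimated from samples, at a polynomial cost in $n$. Let the coordinates take values in $\{0,1\}$. Let $m_k(x)$ be the mean of $X_k(t)$ in the $k$th frozen chain started at $x$. For each feasible prefix $x_{<k}$, fix any state $z(x_{<k})\in\Omega$ that extends it, and put
\[
B=\sum_{k=1}^n\E_{X\sim\pi}\big[m_k(X)-m_k(z(X_{<k}))\big]^2\ \le\ 4\sum_{k=1}^nd_k(t)^2 .
\]

\begin{prop}\label{prop:cert}
For every $f\colon\Omega\to[0,1]$ and $T>0$, the stationary chain satisfies
\[
\Var\Big(\frac1T\int_0^Tf(X(s))\,ds\Big)\le2nB+\frac{n^2t}T .
\]
\end{prop}

Given $X\sim\pi$, run the $k$th frozen chain twice from $X$ and twice from $z(X_{<k})$, independently. If the final values of coordinate $k$ are $Y_1,Y_2$ and $Y_1',Y_2'$, then $(Y_1-Y_1')(Y_2-Y_2')$ is an unbiased estimate of the $k$th term of $B$. Summing over $k$ and averaging over $N$ independent draws gives an estimate $\hat B$. By Hoeffding's inequality, $B\le\hat B+n\sqrt{2\log(1/\alpha)/N}$ with probability at least $1-\alpha$.

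In a Bayesian model, such draws are obtained by simulating parameters and data from the prior and the likelihood. Applying the proposition to each posterior then bounds the Monte Carlo variance on average over the data.

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:master}}

Let $w(u)=e^{-tu}$ in continuous time and $w(u)=(1-u)_+^t$ in discrete time. In the second case $0\preceq H_k\preceq I$, so $w(H_k)=(I-H_k)^t$. In both cases $w$ is nonincreasing, $w(0)=1$, and $1/w\colon[0,\infty)\to[1,\infty]$ is convex. Define
\[
\Phi(x)=\int_x^\infty w(u)\,\frac{du}u .
\]
The proof rests on two lemmas. The first says that if freezing a coordinate raises the gap, then that coordinate is itself slow. The second converts this into an additive statement.

\begin{lem}\label{lem:step}
Let $1\le k\le n$ and $\gamma_k<x<\infty$. There is a $\delta\in[0,1]$ such that
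\[
\gamma_{k+1}\le\frac x{1-\delta}\qquad\text{and}\qquad\delta\,w(x)\le\rho_k(t),
\]
where $x/0=\infty$.
\end{lem}

\begin{lem}\label{lem:scalar}
For $x>0$ and $\delta\in[0,1]$, we have $\Phi(x)-\Phi\big(\frac x{1-\delta}\big)\le-\log\big(1-\delta w(x)\big)$.
\end{lem}

Since $\Phi$ is nonincreasing, the two lemmas give $\Phi(x)\le\Phi(\gamma_{k+1})-\log(1-\rho_k(t))$ for all finite $x>\gamma_k$. Letting $x\downarrow\gamma_k$ yields
\[
\Phi(\gamma_k)\le\Phi(\gamma_{k+1})+\log\frac1{1-\rho_k(t)} ,
\]
and this is trivial if $\gamma_k=\infty$. We iterate and use $\gamma_{n+1}=\infty$ to obtain
\[
\Phi(\gamma_j)\le\sum_{k=j}^n\log\frac1{1-\rho_k(t)}.
\]

In continuous time $\Phi(x)=\Ei(tx)$, which proves~\eqref{eq:master}. With Euler's constant $C_E$,
\[
\Ei(u)=-C_E-\log u+\int_0^u\frac{1-e^{-s}}s\,ds\ge-C_E-\log u .
\]
Since $e^{-C_E}>0.56$, the bound~\eqref{eq:product} follows. In discrete time a finite $\gamma$ is at most $1$, and for $0<x\le1$,
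\[
\Phi(x)\ge\log\frac1x-\int_0^1\frac{1-(1-u)^t}u\,du=\log\frac1x-\sum_{i=1}^t\frac1i\ge\log\frac1{etx}.
\]
This gives the last claim. \qed

\subsubsection{Proof of Lemma~\ref{lem:step}}

By~\eqref{eq:order}, the self-adjoint operator $H_k$ preserves $\ker\Pi_{k-1}$, and the bottom of its spectrum there is $\gamma_k$. Its spectral subspace $\mathcal S\subset\ker\Pi_{k-1}$ for the interval $[0,x]$ is therefore nonzero. Choose a unit vector $\varphi\in\mathcal S$, and put
\[
g=\Pi_k\varphi\in M_k,\qquad\delta=\|g\|^2=\ip g\varphi .
\]
Using~\eqref{eq:order} again,
\[
x\ge\ip\varphi{H_k\varphi}\ge\ip\varphi{H_{k+1}\varphi}=\ip{\varphi-g}{H_{k+1}(\varphi-g)} .
\]
The vector $\varphi-g$ lies in $\ker\Pi_k$ and has squared norm $1-\delta$. This proves the first claim.

The projection of $g$ on $\mathcal S$ has norm at least $\ip g\varphi=\delta$. Since $w\ge0$ everywhere and $w\ge w(x)$ on $[0,x]$, the spectral theorem gives
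\[
\rho_k(t)\,\delta\ge\ip g{w(H_k)g}\ge w(x)\,\delta^2 .
\]
The second claim follows; it is trivial when $\delta=0$. \qed

\subsubsection{Proof of Lemma~\ref{lem:scalar}}

If $w(x)=0$, both sides vanish. Otherwise, for $0\le s<1$, write $x=s\cdot0+(1-s)\frac x{1-s}$. Convexity of $1/w$ gives
\[
\frac1{w(x)}\le s+\frac{1-s}{w(x/(1-s))},\qquad\text{that is,}\qquad\frac{w(x/(1-s))}{1-s}\le\frac{w(x)}{1-sw(x)} .
\]
Integrate the last inequality over $s\in[0,\delta]$, and substitute $u=x/(1-s)$ on the left. \qed

\subsection{Proofs of Corollaries~\ref{cor:two} and~\ref{cor:hoeff}}

\subsubsection{Proof of Corollary~\ref{cor:two}}

The upper bound holds because $M_k\subset\ker\Pi_{k-1}$. For the lower bound, Jensen's inequality gives
\[
\Ei(u)=e^{-u}\int_0^\infty\frac{e^{-s}}{u+s}\,ds\ge\frac{e^{-u}}{1+u}.
\]
Combining this with~\eqref{eq:master}, and with $1-e^{-y}\ge y/2$ for $0\le y\le1$, we obtain
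\begin{equation}\label{eq:lower}
\max_{k\ge j}\rho_k(t)\ge\frac{e^{-\gamma_jt}}{2(n-j+1)(1+\gamma_jt)} .
\end{equation}
Now choose $j$ with $\gamma_j=\gamma_{\min}$. \qed

\subsubsection{Proof of Corollary~\ref{cor:hoeff}}

\paragraph{The gap.} The operator $K=\Pi_ke^{-\tau H_k}$ maps $M_k$ to itself, and on $M_k$ it is positive semidefinite with norm $\rho_k(\tau)$. For bounded $g\in M_k$, the definition of $d_k$ gives $\|Kg\|_\infty\le2d_k(\tau)\|g\|_\infty$. Hence $\ip g{K^ig}\le(2d_k(\tau))^i\|g\|_\infty^2$ for all $i$, and the spectral measure of $g$ is supported in $[0,2d_k(\tau)]$. Bounded functions are dense in $M_k$, so $\rho_k(\tau)\le2\alpha/n$. The product in~\eqref{eq:product} is then at least $1-2\alpha\ge1/2$, and $\gamma\ge1/(4\tau)$.

\paragraph{The burn-in.} Coordinate $k$ receives its final value in stage $k$. Given everything that happened before that stage, the law of this value is within $\alpha/n$ of the conditional law under $\pi$ given the coordinates already frozen. Coupling the coordinates one at a time shows that the final state is within $\alpha$ of $\pi$ in total variation.

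\paragraph{The tail bound.} It remains to treat a stationary start, for which the argument is standard~\cite{Wu}. Let $\bar f=f-\E_\pi f$. For a unit vector $g$,
\[
\ip g{\bar fg}\le\tfrac12\|g^2-1\|_{L^1}\le\tfrac12\|g-1\|\,\|g+1\|=\sqrt{\Var_\pi g}.
\]
Since $\ip g{Hg}\ge\gamma\Var_\pi g$, it follows that $\theta\bar f-H\preceq\theta^2/(4\gamma)$ for $\theta>0$. By the Feynman--Kac formula,
\[
\E_\pi\exp\Big(\theta\int_0^T\bar f(X(s))\,ds\Big)=\ip1{e^{T(\theta\bar f-H)}1}\le e^{T\theta^2/(4\gamma)} .
\]
Markov's inequality with $\theta=2\gamma\epsilon$ bounds the upper tail by $e^{-\gamma\epsilon^2T}$. For the lower tail, replace $f$ by $1-f$. \qed

\subsection{Proof of Theorem~\ref{thm:lattice}}

The upper bound follows from $\rho(\Lambda,v,t)\le e^{-\gamma(\Lambda)t}$. For the lower bound, put $m=(r+1)^d$ and $D=(2r+1)^d$. We use the following form of Anshu's finite-size criterion~\cite{Ans}. Because we need arbitrary regions and spin spaces, we give a proof in Appendix~\ref{app:finite}.

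\begin{lem}\label{lem:finite}
For every integer $K\ge1$ there is a nonempty $\Lambda\subset V$ with
\[
|\Lambda|\le(10mrK)^d\qquad\text{and}\qquad\gamma(\Lambda)\le4^d\max\{\gamma_*,\ 2D^2/K^2\}.
\]
\end{lem}

Take $K=\lceil\sqrt t\,\rceil\le2\sqrt t$, and let $\Lambda$ be given by the lemma. Order the sites of $V$ as follows. The sites outside $\Lambda$ come first. After that, whenever $\Lambda'$ is the set of sites not yet listed, list a minimizer of $\rho(\Lambda',\cdot,t)$.

Put $j=|V|-|\Lambda|+1$. With this ordering, $\gamma_j=\gamma(\Lambda)$ and $\rho_k(t)\le\rho_*(t)$ for all $k\ge j$. By~\eqref{eq:lower} and $1+u\le e^u$,
\[
\rho_*(t)\ge\frac{e^{-2\gamma(\Lambda)t}}{2|\Lambda|}\ge\frac{e^{-4^{d+1}D^2}}{2(20mr)^d}\;t^{-d/2}\,e^{-2\cdot4^d\gamma_*t}.
\]
This is the claim. \qed

\subsection{Proof of Proposition~\ref{prop:cert}}

Let $R_k=(I+TH_k)^{-1}$. By~\eqref{eq:order}, $R_1\preceq R_k$. The variance in question is $\ip{\bar f}{h(TH)\bar f}$, where
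\[
h(x)=\frac{2(x-1+e^{-x})}{x^2}\le\frac2{1+x}.
\]
It is therefore at most $2\|R_1^{1/2}\bar f\|^2$.

Let $g_k=x_k-\Pi_{k-1}x_k$. Since the coordinates are binary, $(\Pi_k-\Pi_{k-1})f=a_kg_k$ for a function $a_k$ of $x_{<k}$ with $|a_k|\le1$. Multiplication by $a_k$ commutes with $H_k$. Hence
\[
\|R_1^{1/2}\bar f\|\le\sum_k\|R_k^{1/2}(a_kg_k)\|\le\sum_k\|R_k^{1/2}g_k\| .
\]
For $u\ge0$ we have $(1+Tu)^{-1}\le e^{-2tu}+2t/T$. Since $\|g_k\|^2\le1/4$, this gives
\[
\|R_k^{1/2}g_k\|^2\le\|e^{-tH_k}g_k\|^2+\frac t{2T}=\E\,\Var\big(m_k(X)\mid X_{<k}\big)+\frac t{2T}.
\]
The expected conditional variance is at most the $k$th term of $B$, because $m_k(z(X_{<k}))$ is a function of $X_{<k}$. The Cauchy--Schwarz inequality completes the proof. \qed

\section{Discussion}

A slow mode of a reversible chain can be invisible to every simple function, but freezing exposes slow relaxation in a single coordinate. The chain rule makes this quantitative and sharp. On lattices it identifies $t^{-d/2}$ as the fastest one-site decay that is compatible with the absence of a uniform gap.

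The results have limits. Freezing can slow a chain down, so $\gamma_{\min}$ may be much smaller than $\gamma$, and it is $\gamma_{\min}$ that the coordinates characterize. For a general chain run without the sequential burn-in, we do not remove $\log(1/\pi_{\min})$ from the total variation mixing time. The example showing that $d/2$ is optimal has unbounded spins, and we do not know the optimal exponent for finite spins with bounded interactions. We also do not know whether a polynomial threshold exists on all graphs of bounded degree, or whether there is a chain rule without reversibility.

\appendix

\section{Proof of Lemma~\ref{lem:finite}}\label{app:finite}

The proof combines the detectability lemma~\cite{AAV}, Chebyshev polynomials~\cite{GH,Ans} and a projection inequality from~\cite{FNW}. We use three facts about the projections $P_A$.
\begin{itemize}
\item If $A\subset B$, then $P_AP_B=P_BP_A=P_B$.
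\item If $A$ and $B$ are at distance greater than $r$, then $P_A$ and $P_B$ commute. This follows from the factorization of the density.
\item The ranges of $P_A$ and $P_B$ intersect in the range of $P_{A\cup B}$. This holds because $\pi$ is equivalent to a product measure.
\end{itemize}

Put $\ell=2mrK$. Let $\lambda_i$ be the minimum of $\gamma(\Lambda)$ over nonempty $\Lambda\subset V$ whose projections on the first $i$ axes each lie in $5\ell$ consecutive integers. Thus $\lambda_0=\gamma_*$. We claim that for $1\le i\le d$,
\begin{equation}\label{eq:claim}
\lambda_i\ge2D^2/K^2\quad\Longrightarrow\quad\lambda_{i-1}\ge\lambda_i/4 .
\end{equation}
Granting this, either $\lambda_d<4^d\cdot2D^2/K^2$, or $d$ applications give $\lambda_d\le4^d\gamma_*$. A set attaining $\lambda_d$ then proves the lemma.

To prove~\eqref{eq:claim}, write $\lambda=\lambda_i$, and take a set $\Lambda$ that is admissible for $\lambda_{i-1}$. Define the slabs
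\[
A_j=\{v\in\Lambda:\ 2j\ell<v_i\le(2j+3)\ell\},\qquad j\in\Z .
\]
Fix $j$, and put $A=A_j$, $B=A_{j+1}$ and $U=A\cup B$. Each of these three sets, if nonempty, has gap at least $\lambda$. We first show that $\|P_AP_B-P_U\|\le1/4$. This is trivial when $U$ is empty.

\paragraph{One sweep contracts.} Color the sites of $U$ by their residues modulo $r+1$. There are at most $m$ colors, and projections of the same color commute. List the sites as $u_1,\dots,u_N$, one color after another, and let $F=P_{u_N}\cdots P_{u_1}$.

For a function $f=f_0$, put $f_a=P_{u_a}f_{a-1}$ and $e_a=\|f_a-f_{a-1}\|$. Then $\sum_ae_a^2=\|f\|^2-\|Ff\|^2$. The quantity $\|(I-P_{u_a})f_b\|$ vanishes at $b=a$. At a later step $b$, it does not increase if $P_{u_b}$ commutes with $P_{u_a}$, and otherwise it increases by at most $e_b$. Each site has at most $D$ sites within distance $r$, so the Cauchy--Schwarz inequality gives
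\[
\ip{Ff}{H_UFf}=\sum_a\|(I-P_{u_a})Ff\|^2\le D^2\big(\|f\|^2-\|Ff\|^2\big).
\]
If $P_Uf=0$, then $P_UFf=0$, and the left side is at least $\lambda\|Ff\|^2$. Therefore $S=F^*F$ has spectrum in $[0,(1+\lambda/D^2)^{-1}]$ on $\ker P_U$. On the range of $P_U$ it is the identity.

\paragraph{Sweeps are absorbed.} For $0\le a\le K$, the operator $S^a$ is a product $L_1\cdots L_M$ of $M\le2mK$ layers. Each layer is the product of the projections of one color. Split $L_b=L_b^-L_b^+$, where $L_b^-$ contains the sites with $v_i\le(2j+3)\ell-br$ and $L_b^+$ contains the rest.

The sites of $L_b^-$ lie in $A$. Since $br\le\ell$, the sites of $L_b^+$ lie in $B$. For $b<b'$, the sites of $L_b^+$ and $L_{b'}^-$ are at distance greater than $r$, so these operators commute. Hence
\[
S^a=(L_1^-\cdots L_M^-)(L_1^+\cdots L_M^+),\qquad\text{and so}\qquad P_AS^aP_B=P_AP_B .
\]
Let $T_K$ be the Chebyshev polynomial of degree $K$, and set
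\[
p(s)=\frac{T_K\big(2s(1+\lambda/D^2)-1\big)}{T_K(1+2\lambda/D^2)}.
\]
Then $p(1)=1$, so $P_AP_B-P_U=P_A\big(p(S)-P_U\big)P_B$. We have $|T_K|\le1$ on $[-1,1]$, and $T_K(1+y)\ge1+K^2y$ for $y\ge0$. It follows that
\[
\|P_AP_B-P_U\|\le\frac1{1+2K^2\lambda/D^2}\le\frac14 .
\]

\paragraph{Joining the slabs.} Put $Q_j=I-P_{A_j}$. Any two orthogonal projections satisfy $\|R+R'\|\le1+\|RR'\|$. Applied to $P_A-P_U$ and $P_B-P_U$, this shows that $Q_j+Q_{j+1}\succeq3/4$ on $\ker P_U$. On the range of $P_U$ this sum vanishes. Thus $(Q_j+Q_{j+1})^2\succeq\frac34(Q_j+Q_{j+1})$, or equivalently
\[
Q_jQ_{j+1}+Q_{j+1}Q_j\succeq-\tfrac14(Q_j+Q_{j+1}).
\]
If $|j-j'|\ge2$, then $Q_j$ and $Q_{j'}$ commute, so their product is positive semidefinite. The finite sum $G=\sum_jQ_j$ therefore satisfies $G^2\succeq G/2$. Its kernel is the range of $P_\Lambda$, whence $G\succeq\frac12(I-P_\Lambda)$. Each site lies in at most two slabs, so
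\[
H_\Lambda\succeq\tfrac12\sum_jH_{A_j}\succeq\tfrac\lambda2\,G\succeq\tfrac\lambda4\,(I-P_\Lambda).
\]
This proves~\eqref{eq:claim}. \qed

\section{Proofs for the examples}\label{app:ex}

\subsection{Gaussian autocorrelations}

Let $\pi$ be Gaussian, with a precision matrix whose off-diagonal entries are nonpositive. Freeze some coordinates, and center the others at their conditional means. Let $J$ be the principal submatrix of the precision matrix on the free coordinates. Let $A$ be obtained from $J$ by dividing each row by its diagonal entry. The Gibbs sampler satisfies $\E_xX(t)=e^{-tA}x$. We claim that the maximal autocorrelation of a free coordinate $v$ is
\begin{equation}\label{eq:gauss}
(e^{-tA}J^{-1})_{vv}\,\big/\,(J^{-1})_{vv} .
\end{equation}
The linear function $x_v$ attains this value. For the upper bound, condition on the sequence of updated sites. The stationary pair $(X_v(0),X_v(t))$ is then Gaussian, with the same marginals as before. Its correlation $R$ is nonnegative, because $J^{-1}$ and the update coefficients have nonnegative entries. By the Hermite expansion, every function of $x_v$ has conditional autocorrelation at most $R$. Averaging over the update sequence proves the claim.

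\subsection{Proof of equation~\eqref{eq:gff}}

In a region $\Lambda$ we have $A=J=I-W_\Lambda$. The smallest eigenvalue of this matrix bounds $\gamma(\Lambda)$ from above, and it tends to zero along growing cubes. This gives the first claim.

Let $p_s^\Lambda$ be the kernel of the rate-one random walk killed outside $\Lambda$. The denominator in~\eqref{eq:gauss} is at least $1$, and the numerator is $\int_t^\infty p_s^\Lambda(v,v)\,ds$. Choose $v\in\Lambda$ with smallest first coordinate, so that $\Lambda$ lies in the half-space $\{u:u_1\ge v_1\}$. By the reflection principle,
\[
p_s^\Lambda(v,v)\le\int_{[-\pi,\pi]^d}(1-\cos2\theta_1)\exp\Big(-\frac sd\sum_{i=1}^d(1-\cos\theta_i)\Big)\frac{d\theta}{(2\pi)^d}=O(s^{-d/2-1}).
\]
Integrating over $s\ge t$ gives the second claim. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

Put $\kappa=\sqrt n$ and $N=n+\kappa$. Take the precision matrix $I-\ones\ones^{\mathsf T}/N$ and the time $t=u(N-1)/\kappa$. With $j$ coordinates frozen,
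\[
J^{-1}=I+\frac{\ones\ones^{\mathsf T}}{\kappa+j},\qquad A=\frac{NI-\ones\ones^{\mathsf T}}{N-1}.
\]
The matrix $A$ has eigenvalue $(\kappa+j)/(N-1)$ on $\ones$, and its other eigenvalues exceed $1$. Taking $j=0$ shows that $\gamma t\le u$. By~\eqref{eq:gauss},
\[
\rho_{j+1}(t)\le\frac{e^{-u(1+j/\kappa)}}{\kappa+j}+\frac{e^{-uj/\kappa}}{n-j}+e^{-t}.
\]
Sum over $0\le j<n$. The first terms sum to at most $1/\kappa+\Ei(u)$, by comparison with an integral. Splitting at $j=n/2$ shows that the second terms sum to at most $\frac2n(1+\kappa/u)+ne^{-u\sqrt n/2}=o(1)$. The third terms also sum to $o(1)$.

These bounds also give $\max_k\rho_k(t)\to0$. So the right side of~\eqref{eq:master} is at most $\Ei(u)+o(1)$, while the left side is at least $\Ei(u)$. By Theorem~\ref{thm:master}, both converge to $\Ei(u)$. \qed

\subsection{Proof of Proposition~\ref{prop:hidden}}

Split the coordinates into $m$ blocks of size $\ell$, and let $z_i$ be the product of the spins in block $i$. Put $Z=\sum_iz_i$, and take $\pi(x)\propto\exp(Z^2/m)$.

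The function $\mathrm{sign}(Z)$ has variance $1$, and a single flip can change it only when $|Z|=1$. Comparing with the two constant values of $z$ gives
\[
\gamma\le n\,\pi(|Z|=1)\le n\,\frac{2^me^{1/m}}{2e^m}\le2n(2/e)^m .
\]

The second claim uses a local symmetry, as in Elitzur's theorem~\cite{Eli}. A flip changes $Z^2/m$ by less than $4$, so every spin flips at rate at least $1/(1+e^4)\ge1/56$. This rate depends only on $z$ and on the block of the spin. Since $0<|S|<\ell$, some block contains spins $v\in S$ and $v'\notin S$.

On the event that $v$ or $v'$ flips by time $t$, reassign the first such flip to the other spin. This involution leaves the path of $z$ unchanged, so it preserves the law of the trajectory. It also reverses the sign of $\prod_{a\in S}X_a(t)$. The event therefore contributes zero to the expectation, and its complement has probability at most $e^{-t/28}$. \qed

\end{document}
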